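\documentclass{iopart}
\usepackage{amssymb}

\begin{document}
\title[Twisted SU(3) Richardson--Gaudin models]{Twisted SU(3) Richardson--Gaudin models: three-level atoms with unequal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a new family of Tavis--Cummings models, in which $L$ species of three-level cascade atoms in arbitrary SU(3) representations interact with one boson. The ratio of the two dipole couplings is a free parameter for each species, and no atom--atom or nonlinear term is needed. The models come from a Gaudin algebra twisted by the outer automorphism of SU(3). Its quadratic and cubic invariants give as many integrals of motion as there are degrees of freedom. Eigenstates and energies follow from Bethe equations without nesting, which we prove to be complete for symmetric representations and generic parameters. As a particular case, we extend the solution of the two-mode model of Lerma and Errea from equal couplings to couplings and detunings in the ratio $2:1$.
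\end{abstract}

\section{Introduction}

Richardson--Gaudin (RG) models originate in Richardson's solution of the pairing problem \cite{Rich} and in Gaudin's spin magnets \cite{Gaudin}. When one spin is replaced by a boson they describe atoms in a cavity \cite{TC,Duke}. Lerma and Errea \cite{LE} carried this construction to SU(3). They solved $L$ species of three-level atoms interacting with two bosons, with one dipole coupling common to all atoms and to both modes. The $n$-level model was shown to be integrable under the same restriction in \cite{Ino}, and Skrypnyk later treated many other algebras and $r$-matrices \cite{Skr1}. The higher integrals of the rational Gaudin models, and their spectra, are by now well understood \cite{FFR,FFT,FFRy}.

The restriction on the couplings has proved more resistant. In the solvable many-atom models known to us, either a given boson couples with the same strength to all atoms, or the Hamiltonian contains additional atom--atom or nonlinear terms. Two exceptions are known in classical few-wave dynamics (see \cite{BK} for a review). Two resonant triads sharing one wave are integrable when their couplings are in the ratio two \cite{MCL,Ver}, and two triads sharing two waves are integrable for any ratio. We know of no quantum solution of the first system, and of no many-atom extension of either.

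Here we show that both belong to one exactly solvable many-atom family. Let $K_{\alpha\beta m}$, $m=1,\dots,L$, be copies of the U(3) generators, let $b$ be a boson, and let $S$ be an optional spin of size $s$. The Hamiltonian is
\begin{eqnarray}
\fl H=\delta\sum_m\left[(1+z_m)K_{22m}+2K_{33m}\right]+\delta S^z+\frac{g}{\sqrt2}\,(b^\dagger S^-+bS^+)\nonumber\\
\fl\qquad+\,g\sum_m\left[\sqrt{1+z_m}\,(b^\dagger K_{12m}+bK_{21m})+\sqrt{1-z_m}\,(b^\dagger K_{23m}+bK_{32m})\right],\label{H}
\end{eqnarray}
where $g\ne0$, $\delta$ and $z_m\in[-1,1]$ are free. It conserves the excitation number $\hat M=b^\dagger b+\sum_m(K_{22m}+2K_{33m})+S^z$, so a cavity frequency can be restored by adding $\omega\hat M$. In physical terms, the sum of the two squared couplings is the same for all species, and each detuning is proportional to the corresponding squared coupling.

For arbitrary irreducible representations (irreps) we construct a full set of commuting integrals, the eigenvectors (\ref{psi}), and the energies (\ref{energy}), determined by the Bethe equations (\ref{BE}). For symmetric irreps, $s\le1/2$ and generic parameters we prove that these eigenvectors form a basis.

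Several of the tools are borrowed. Gaudin algebras twisted by an automorphism, or built on non-skew-symmetric $r$-matrices, were developed in \cite{Skr2,VY}. The commutativity argument is that of Feigin, Frenkel and Reshetikhin \cite{FFR}, and the recursion for the eigenvectors is modelled on Tarasov's for the Izergin--Korepin chain \cite{Tar}. What is new is a twisted algebra realized with $b^\dagger$ and $b^{\dagger2}$ together, in which all nonlinear terms cancel from one of the integrals and leave (\ref{H}).

Section two introduces the algebra. Section three contains the integrals of motion, the Bethe ansatz and the proof of completeness. Section four treats the resonant cascade and the two-mode model of \cite{LE}, and the last section gives the conclusions.

\section{Richardson--Gaudin models from a twisted Gaudin algebra}

Let $e_1,e_2,e_3$ be the matrix units $E_{12},E_{23},E_{13}$, let $f_i$ be their transposes, and let $h_i=[e_i,f_i]$ for $i=1,2$. For $|z_m|<1$ we represent them in the $m$-th copy by
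\begin{eqnarray*}
\fl f_{1m}=\sqrt{1+z_m}\,K_{21m},\quad f_{2m}=\sqrt{1-z_m}\,K_{32m},\quad f_{3m}=\sqrt{1-z_m^2}\,K_{31m},\\
\fl e_{1m}=K_{12m}/\sqrt{1+z_m},\quad e_{2m}=K_{23m}/\sqrt{1-z_m},\quad e_{3m}=K_{13m}/\sqrt{1-z_m^2},
\end{eqnarray*}
$h_{1m}=K_{11m}-K_{22m}$ and $h_{2m}=K_{22m}-K_{33m}$. The spin represents the subalgebra spanned by $e_1+e_2$, $f_1+f_2$, $h_1+h_2$ through $e_0=S^-/\sqrt2$, $f_0=S^+/\sqrt2$, $h_0=-S^z$.

An index $a$ will run over the transitions $(1m)$, $(2m)$, $0$, to which we attach the points $z_a=z_m$, $-z_m$, $0$. Let $a\mapsto\bar a$ exchange $(1m)$ with $(2m)$ and fix $0$. Then
\begin{equation}
\fl [e_a,f_{a'}]=\delta_{aa'}h_a,\qquad [h_a,f_{a'}]=-(2\delta_{aa'}-\delta_{\bar aa'})f_{a'},\qquad [f_{2m},f_{1m}]=f_{3m}.\label{basic}
\end{equation}
With $\mu=\delta/g$, $F=\sum_af_a$ and $F^\dagger=\sum_a(1+z_a)e_a$, the Hamiltonian becomes
\begin{equation}
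H'\equiv H/g=\mu H_0+bF+b^\dagger F^\dagger,\qquad [H_0,f_a]=(1+z_a)f_a.\label{Hp}
\end{equation}

Consider rational matrix functions of the form
\[
\fl X(t)=p(t)e_1+p(-t)e_2+P(t)e_3+q(t)f_1+q(-t)f_2+Q(t)f_3+r(t)h_1+r(-t)h_2,
\]
with $P$ and $Q$ odd. Equivalently $X(-t)=\sigma X(t)$, where $\sigma$ is the automorphism exchanging the two simple roots. We impose two conditions.
\begin{itemize}
\item[(i)] At infinity, $p\sim p_0$, $P\sim P_0t$, $q\sim q_0/t$, $Q\sim Q_0/t$ and $r=r_0+r_1/t+\cdots$, where any of these coefficients may vanish.
\item[(ii)] $X$ is regular at $0$, $\pm1$, $\pm z_m$, and $p(-1)=r(-1)=P(-1)=0$.
\end{itemize}
The components of the pointwise commutator $[X,\tilde X]$ are the following expressions, minus the same with $X$ and $\tilde X$ exchanged. A superscript $-$ means evaluation at $-t$.
\begin{eqnarray*}
\fl p:\ (2r-r^-)\tilde p+P\tilde q^-,\qquad P:\ p\tilde p^-+(r+r^-)\tilde P,\qquad r:\ p\tilde q+P\tilde Q,\\
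\fl q:\ -(2r-r^-)\tilde q+p^-\tilde Q,\qquad Q:\ q^-\tilde q-(r+r^-)\tilde Q.
\end{eqnarray*}
Both conditions are preserved, so these functions form a Lie algebra $\mathfrak a$. The coefficients $(p_0,P_0,q_0,Q_0,r_0,r_1)$ of the commutator are obtained by antisymmetrizing
\[
\fl(r_0\tilde p_0-P_0\tilde q_0,\ \ 2r_0\tilde P_0,\ \ p_0\tilde Q_0-r_0\tilde q_0,\ \ -2r_0\tilde Q_0,\ \ P_0\tilde Q_0,\ \ p_0\tilde q_0).
\]
Comparison with $[b,b^\dagger]=1$ and $[b^2,b^{\dagger2}]=4b^\dagger b+2$ shows that
\begin{eqnarray}
\fl\pi(X)=\sum_mX(z_m)_m+X(0)_S-\mu(q_0b^\dagger+p_0b)\nonumber\\
+\case12(Q_0b^{\dagger2}-P_0b^2)-r_0(b^\dagger b+\case12)+\mu^2r_1\label{rep}
\end{eqnarray}
is a representation of $\mathfrak a$. Applying $\pi$ to the elements with $q=1/(u-t)$, $Q=2t/(u^2-t^2)$ and $r=(1+t)/(u-t)$ gives $D(u)$, $\Phi(u)$ and $A(u)+\frac12$, where
\begin{eqnarray}
\fl D(u)=\mu b^\dagger+\sum_a\frac{f_a}{u-z_a},\qquad \Phi(u)=\varphi(u)-b^{\dagger2},\qquad \varphi(u)=\sum_m\frac{2z_mf_{3m}}{u^2-z_m^2},\nonumber\\
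\fl A(u)=\sum_a\frac{(1+z_a)h_a}{u-z_a}+b^\dagger b-\mu^2(1+u).\label{gen}
\end{eqnarray}
The elements with $p=(1+t)/(u-t)$ and $P=2t(1-t^2)/(u^2-t^2)$ give $D^\dagger(u)$ and $\Phi^\dagger(u)$, the adjoints for real $u$.

Let $\mathfrak a_u$ consist of the elements whose finite poles lie at $\pm u$. Any polar part at $u$ is realized: symmetrize it, and add constants to $p,r$ and a multiple of $t$ to $P$ to enforce (ii). An element without poles vanishes by (i) and (ii). Hence Laurent expansion gives
\begin{equation}
sl_3((t-u))=\mathfrak a_u\oplus sl_3[[t-u]].\label{split}
\end{equation}
The form $\tr(\rmd X\,\tilde X)$ has equal residues at $u$ and $-u$. Its behaviour at infinity then shows that each of them equals $\frac12r_0([X,\tilde X])$. Therefore $X\mapsto X-\frac32r_0(X)$ embeds $\mathfrak a_u$ in the affine algebra at the critical level $-3$. By (\ref{split}), the vacuum module $\mathbb V$ is freely generated over $U(\mathfrak a_u)$ by its vacuum vector $v$.

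We use the following known fact \cite{FFR,CM}. At this level $\mathbb V$ contains vectors $S_2,S_3$ annihilated by $sl_3[[t-u]]$, whose leading terms are the quadratic and cubic invariants of the modes $J[-1]=J/(t-u)$. In particular $S_2=\sum_cJ_c[-1]J^c[-1]v$, for bases dual with respect to the trace form. Write $S_i=s_i(u)v$ with $s_i(u)\in U(\mathfrak a_u)$, and put $T_i(u)=\pi(s_i(u))$.

The same argument shows that the elements with poles at $\pm u$ and $\pm u'$ generate $\mathbb V\otimes\mathbb V$ freely from $v\otimes v$. Elements of $\mathfrak a_u$ are regular at $u'$, so they annihilate $v$ and $S_j$ in the second factor, and conversely. Thus both $s_i(u)s_j(u')$ and $s_j(u')s_i(u)$ send $v\otimes v$ to $S_i\otimes S_j$, and
\begin{equation}
[T_i(u),T_j(u')]=0,\qquad i,j=2,3.\label{comm}
\end{equation}
The $T_i$ are rational in $u$. They have weight zero, so they commute with $\hat M$.

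\section{The SU(3) cascade model}

\subsection{Quadratic integrals of motion}

For $J\in sl_3$ let $X_J\in\mathfrak a_u$ have the polar part $J/(t-u)$. The traceless Lax matrix $\mathcal L=\sum_c[\pi(X_{J_c})+\frac32r_0(X_{J_c})]J^c$ is
\begin{equation}
\fl\mathcal L(u)=\left(\begin{array}{ccc}
\mathcal L_{11}&-D(u)&-\Phi(u)\\
-D^\dagger(u)/(1+u)&\mathcal L_{22}&D(-u)\\
\Phi^\dagger(u)/(u^2-1)&D^\dagger(-u)/(1-u)&\mathcal L_{33}
\end{array}\right),\label{Lax}
\end{equation}
with
\[
\fl a_1\equiv\mathcal L_{11}-\mathcal L_{22}=\frac{1-A(u)}{1+u},\qquad a_2\equiv\mathcal L_{22}-\mathcal L_{33}=\frac{A(-u)-1}{1-u}.
\]
By construction, $T_i=\tr\mathcal L^i$ plus terms of lower degree.

Let $\rho(J)$ be the constant term of $X_J$ at $t=u$. Then $\sum_cX_{J_c}X_{J^c}v=S_2+\sum_c[\rho(J_c),J^c][-1]v$, up to a multiple of $v$. The coefficient of $J$ in $\rho(J)$ is
\[
\fl \frac1{u+1},\quad\frac1{u-1},\quad\frac1{2u}+\frac{2u}{u^2-1},\quad0,\quad0,\quad\frac1{2u}\qquad\mbox{for }J=e_1,e_2,e_3,f_1,f_2,f_3,
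\]
and no other component contributes to the sum. Up to a scalar function we obtain
\begin{equation}
T_2(u)=\tr\mathcal L(u)^2-\frac{(3u-1)a_1+(3u+1)a_2}{u^2-1}.\label{T2}
\end{equation}

The Hamiltonian appears at order $u^{-2}$ for large $u$. Put $n_b=b^\dagger b$ and $G=\sum_a(1+z_a)h_a$. The diagonal of $\mathcal L$, the entries $D$, the entries $\Phi$ and the last term of (\ref{T2}) contribute, respectively,
\begin{eqnarray*}
\fl 2(n_b-1)^2+\case43\mu^2(n_b-1-G),\qquad 4\mu(bF+b^\dagger F^\dagger)-2\mu^2(2n_b+1),\\
\fl -2(n_b^2+n_b+1),\qquad 6(n_b-1)+2\mu^2.
\end{eqnarray*}
The terms independent of $\mu$ add up to a constant. Since $G=2(\hat M-n_b)-3H_0$ up to a constant, the total is
\[
4\mu H'-\case83\mu^2\hat M+\mbox{constant}.
\]
Hence \emph{$H$ commutes with $T_2(u)$ and $T_3(u)$.} The case $\mu=0$ follows by continuity.

\subsection{Cubic integrals and degrees of freedom}

A generic SU(3) irrep carries three degrees of freedom \cite{LE,ZF}. The model thus has $3L+2$ of them, or $3L+1$ without the spin. Suppose that the $z_m^2$ are distinct and different from $0$ and $1$. We select
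\begin{itemize}
\item $\hat M$ and $H$;
\item for every $m$, the residue of $T_2$ and the coefficient of the double pole of $T_3$ at $z_m$;
\item for $m\ge2$, the residue of $T_3$ at $z_m$;
\item if the spin is present, the coefficient of the double pole of $T_3$ at $0$.
\end{itemize}
Their classical limits come from $\tr\mathcal L^i$ with commuting entries. To prove that these are independent, also of the Casimir functions, we make the atomic variables small in two steps and keep the leading term of each function.

Near $z_m$, $\mathcal L$ has the polar part $\mathcal K_m/(z_m-u)$, where $\mathcal K_m$ is the matrix of generators of the $m$-th copy. First scale down the spin and all $\mathcal K_m$ with $m\ge2$. The three integrals at such a $z_m$ become proportional to $\tr\mathcal K_m\chi_m$, $\tr\mathcal K_m^2\chi_m$ and $\tr\mathcal K_m\chi_m^2$, where $\chi_m$ is $\mathcal L(z_m)$ for the boson and the first copy alone. These and the two Casimirs are independent functions of $\mathcal K_m$ if $\chi_m$ is regular \cite[Theorem 3.11]{FFT}. It is regular generically: when $f_{11}$ is the only nonzero variable, $\chi_m$ is bidiagonal with nonzero superdiagonal.

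The spin integral becomes $\tr\mathcal S^2\chi_0$, where $\mathcal S$ is the residue at $0$. The matrix $\mathcal S$ is $\sigma$-even, while $\chi_0$ is $\sigma$-odd and nonzero at the same point. This function is therefore a nonzero quadrupole, independent of the length of the spin. The Jacobian is block triangular, and it remains to treat $L=1$ without spin.

Now scale down $\mathcal K_1$. Then $\hat M\to n_b$, and the two integrals at $z_1$ become $\tr\mathcal K_1\chi$ and $\tr\mathcal K_1^2\chi$. Up to a scalar matrix,
\[
\chi=-\left(b^\dagger,\ \mu,\ -\frac b{1-z_1}\right)^{T}\left(\frac b{1+z_1},\ \mu,\ -b^\dagger\right),
\]
which is generically a multiple of a rank-one projector. These two functions and the Casimirs are the Gelfand--Tsetlin invariants for the centralizer of $\chi$, and are independent. The function $H$ is the trace of $\mathcal K_1$ with a non-scalar tridiagonal matrix. Because $\chi_{13}\neq0$, that matrix is not a combination of $1$ and $\chi$. So $H$ is not invariant under the centralizer, and is independent of the other four.

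Thus \emph{the number of independent commuting integrals equals the number of degrees of freedom.}

\subsection{Eigenvalues}

Let $|0\rangle$ be the product of the boson vacuum and the highest weight states, with $e_a|0\rangle=0$ and $h_a|0\rangle=\Lambda_a|0\rangle$. The $\Lambda_{im}$ are the Dynkin labels and $\Lambda_0=s$. Put $N=\sum_a\Lambda_a$. We measure energies and excitation numbers from $|0\rangle$, and denote by $\alpha(t)$ the eigenvalue of $A(t)$ on it.

From (\ref{basic}) and (\ref{Hp}) we have $[H',b^\dagger]=F$ and
\begin{eqnarray*}
[H',f_a]=(1+z_a)(\mu f_a+b^\dagger h_a)+b[F,f_a],\\
{}[H',f_{3m}]=2\mu f_{3m}+b^\dagger[(1-z_m)f_{1m}-(1+z_m)f_{2m}].
\end{eqnarray*}
Partial fractions then give
\begin{eqnarray}
\fl [D(t),D(t')]=\frac{\Phi(t')-\Phi(t)}{t+t'},\qquad[\Phi(t),D(t')]=[\Phi(t),\Phi(t')]=0,\label{c1}\\
\fl [A(t),D(t')]=c(t,t')D(t')+(1+t)\left[\frac{2D(t)}{t-t'}-\frac{D(-t)}{t+t'}\right],\label{c2}\\
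\fl [H',D(t)]=\mu(1+t)D(t)+b^\dagger A(t)+\Phi(t)b,\label{c3}\\
\fl [H',\Phi(t)]=2\mu\Phi(t)+b^\dagger[(1-t)D(t)+(1+t)D(-t)],\label{c4}
\end{eqnarray}
where
\[
\fl c(t,t')=-\frac{2(1+t')}{t-t'}+\frac{1-t'}{t+t'}=1-(1+t)\left[\frac2{t-t'}-\frac1{t+t'}\right].
\]
We write $D_j=D(t_j)$, $c_{jl}=c(t_j,t_l)$, and so on. The ansatz with $M$ excitations is defined by $\psi(\emptyset)=|0\rangle$ and
\begin{equation}
\fl\psi(t_1,\dots,t_M)=D_1\,\psi(t_2,\dots,t_M)+\Phi_1\sum_{l=2}^M\frac{\psi(t_2,\dots,\widehat{t_l},\dots,t_M)}{t_1+t_l},\label{psi}
\end{equation}
where a hat marks an omitted argument.

To apply $H'$, introduce commuting symbols $\eta_j$ with $\eta_j^2=0$. Then $\psi$ is the coefficient of $\eta_1\cdots\eta_M$ in $U|0\rangle$, with
\[
U=(1+\eta_1D_1)\cdots(1+\eta_MD_M)\exp\sum_{j<l}\frac{\eta_j\eta_l\Phi_j}{t_j+t_l}.
\]
By (\ref{c1}), $U$ is symmetric in the pairs $(t_j,\eta_j)$, and
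\[
\eta_j\frac{\partial U}{\partial\eta_j}=UY_j,\qquad Y_j=\eta_j\left(D_j+\sum_{l\ne j}\frac{\eta_l\Phi_l}{t_j+t_l}\right).
\]
We claim that
\begin{equation}
\fl U^{-1}H'U=H'+\sum_j\eta_j(b^\dagger A_j+\Phi_jb)+\mu\sum_j(1+t_j)Y_j+b^\dagger\sum_{j\ne l}c_{jl}\,\eta_jY_l.\label{key}
\end{equation}
At first order in the $\eta$'s this is (\ref{c3}). The coefficient of $\eta_1\eta_2$ on the left is
\begin{eqnarray*}
\fl C_{12}=[[H',D_1],D_2]+\frac{[H',\Phi_1]}{t_1+t_2}\\
=\mu\,\frac{(1+t_1)\Phi_2+(1+t_2)\Phi_1}{t_1+t_2}+b^\dagger(c_{12}D_2+c_{21}D_1),
\end{eqnarray*}
as required; the terms in $D(-t_1)$ cancel between (\ref{c2}) and (\ref{c4}). The coefficient of $\eta_1\eta_2\eta_3$ is
\[
[C_{12},D_3]+\frac{[[H',\Phi_1],D_2]}{t_1+t_3}+\frac{[[H',\Phi_2],D_1]}{t_2+t_3}.
\]
This is a combination of $b^\dagger\Phi_1$, $b^\dagger\Phi_2$, $b^\dagger\Phi_3$ whose coefficients depend only on the $t_j$. Only the first term contains $\Phi_3$, with the coefficient $c_{12}/(t_2+t_3)+c_{21}/(t_1+t_3)$, in agreement with (\ref{key}). The other two coefficients follow from the symmetry of $U$, because the $\Phi_j$ are linearly independent for generic models with $L\geq3$. There are no higher orders, since $b^\dagger\Phi$ commutes with all $D$'s and $\Phi$'s, and $b^\dagger D$ with all $\Phi$'s. This proves (\ref{key}).

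Apply (\ref{key}) to $|0\rangle$, multiply by $U$ and extract $\eta_1\cdots\eta_M$. The result is
\begin{equation}
\fl H'\psi=\mu\sum_j(1+t_j)\,\psi+b^\dagger\sum_j\beta_j\,\psi(\dots,\widehat{t_j},\dots),\qquad\beta_j=\alpha(t_j)+\sum_{l\ne j}c_{jl}.\label{off}
\end{equation}

The unwanted terms vanish if all $\beta_j=0$, but there is a second possibility. The vector $\psi$ is regular when $k$ of its arguments tend to $-1$. Put $t_j=-1+\epsilon w_j$ for these, with distinct $w_j$. As $\epsilon\to0$ their $\beta_j$ have finite limits and multiply the same vector. Inside this group $c_{jl}+c_{lj}\to0$, while $c(-1,t)=1$ and $\alpha(-1)=-N$. The sum of their $\beta_j$ is therefore $k(M-k-N)$, which vanishes for $k=M-N$. For the other arguments we use $c(t,-1)=2/(t-1)$.

We arrive at the following result. \emph{Let $k=M-N$ if this is a positive integer, and $k=0$ otherwise. Put $n=M-k$ and $\lambda=n-1-N-k$. Suppose that $t_1,\dots,t_n$ avoid $\pm1$ and the $z_a$, that $t_j\ne\pm t_l$ for $j\neq l$, and that}
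\begin{equation}
\fl\sum_a\frac{\Lambda_a}{t_j-z_a}+\frac k{t_j-1}+\frac\lambda{t_j+1}-\sum_{l\ne j}^n\left(\frac2{t_j-t_l}-\frac1{t_j+t_l}\right)=\frac{\delta^2}{g^2}.\label{BE}
\end{equation}
\emph{Then $\psi(t_1,\dots,t_n,-1,\dots,-1)$, with $k$ arguments equal to $-1$, satisfies $H\psi=E\psi$ with}
\begin{equation}
E=\delta\sum_{j=1}^n(1+t_j).\label{energy}
\end{equation}

For a single atom without spin, $n=1$ and $k=M-1$. Equation (\ref{BE}) can then be written as $E-\delta(1+z)=g^2(1+z)M/E+g^2(1-z)(M-1)/(E-2\delta)$, which is the secular equation of the three states involved.

\subsection{Completeness}

Take symmetric irreps $(\Omega_m,0)$, which describe $\Omega_m$ identical atoms, and $s=0$ or $1/2$. Then $\lambda$ is a negative integer for $s=0$, and half an odd integer for $s=1/2$. We fix $M$ and construct all eigenstates for large $\mu$. A solution is called nondegenerate if its Jacobian is nonzero.

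\paragraph{Laguerre and Jacobi equations.}
Consider $d$ equations
\begin{equation}
\fl\sum_{l\ne j}\frac2{u_j-u_l}=V(u_j),\qquad V(u)=\frac wu-1\quad\mbox{or}\quad V(u)=\frac wu+\frac{w'}{u-1}.\label{LJ}
\end{equation}
They say that $y=\prod_j(u-u_j)$ is an eigenfunction of $u(\partial^2-V\partial)$, respectively $u(u-1)(\partial^2-V\partial)$. This operator is triangular on polynomials, with diagonal entries $i$, respectively $i(i-1-w-w')$. If the $d$-th entry differs from the previous ones, the coefficients of $y$ solve an invertible linear system. The exponents at a pole of residue $w$ are $0$ and $w+1$. So if, in addition, no residue lies in $\{0,\dots,d-1\}$, the roots of $y$ avoid the poles. They are then simple and give a nondegenerate solution.

\paragraph{An SU(2) problem.}
Let $W_J$ be the subspace with $J$ lowerings in a product of spins $\ell_m/2$, with lowering operators $I_m^-$, and put $\ell=\sum_m\ell_m$. Consider
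\begin{equation}
\sum_m\frac{\ell_m}{Z_j-Z_m^0}+\frac w{Z_j}=\sum_{l\ne j}\frac2{Z_j-Z_l},\qquad j=1,\dots,J,\label{su2}
\end{equation}
where either $w$ is half an odd integer, or $w=-1$ and $2J\le\ell$. We claim that for generic $Z_m^0$ there are $\dim W_J$ nondegenerate solutions whose vectors $\prod_j\sum_mI^-_m/(Z_j-Z_m^0)$, acting on the highest state, form a basis of $W_J$.

We use the theorem of \cite{RV,SV}: for $w=0$, $2J_0\le\ell$ and generic points, there are nondegenerate solutions with $J_0$ roots whose vectors form a basis of the highest weight states of the total spin in $W_{J_0}$. Put $Z_m^0=1+\epsilon y_m$ with generic $y_m$, and place $J_0$ roots within $O(\epsilon)$ of $1$ according to that theorem. As $\epsilon\to0$, the other $d=J-J_0$ roots obey the second equation (\ref{LJ}) with $w'=\ell-2J_0$.

For $d\le w'$ this equation has a nondegenerate solution. Indeed, two diagonal entries could coincide only if $i+d=w+w'+1$ with $i<d$, which our hypothesis on $w$ excludes. The implicit function theorem continues the solutions to small $\epsilon$. Their normalized vectors tend to $(\sum_mI_m^-)^d$ applied to the highest weight states, which is a basis of $W_J$.

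The parameters for which the claim holds form a constructible set with interior points, so it holds generically. Equation (\ref{su2}) is invariant under a common rescaling of all points and does not involve the $Z_m^0$ with $\ell_m=0$. Hence generically no root equals $1$ or any $Z_m^0$.

\paragraph{Roots for large $\mu$.}
Take generic $z_m$. We look for solutions of (\ref{BE}) consisting of
\begin{itemize}
\item $n_m\le\Omega_m$ roots near $z_m$ and $n_0\le2s$ roots near $0$;
\item $n_-$ roots near $-1$ and $n_+\le k$ roots near $1$, with $n_+n_-=0$;
\item $J$ pairs $(x_j,\,-x_j+v_j/\mu^2)$.
\end{itemize}
Write each root of a cluster as its centre plus $u/\mu^2$. At leading order each cluster obeys the first equation (\ref{LJ}), with $w=\Omega_m$, $s$, $\lambda$ or $k$. Each of these has a nondegenerate solution.

One equation of each pair gives $v_j=1$. In the difference of its two equations the large terms cancel. With $X_j=x_j^2$, $\ell_m=\Omega_m-n_m$ and $w=s-1-n_0$, what remains is
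\[
\fl\sum_m\frac{\ell_m}{X_j-z_m^2}+\frac w{X_j}+\frac{k+\lambda-n_+-n_-}{X_j-1}=\sum_{l\ne j}\frac2{X_j-X_l}.
\]
The numerators on the left add up to $2J-2$. The substitution $Z=X/(X-1)$ therefore turns this system into (\ref{su2}). If $s=1/2$, $w$ is half an odd integer. If $s=0$, then $w=-1$, and $n\le N$ gives $2J\le\ell-n_+-n_-$. The previous claim applies in both cases.

The rescaled equations are analytic in $\mu^{-2}$, and their Jacobian at $\mu^{-2}=0$ is block diagonal and invertible. All these solutions thus continue to large finite $\mu$.

\paragraph{Eigenvectors for large $\mu$.}
Expand (\ref{psi}) as a sum over partial pairings of the arguments. A paired couple contributes $\Phi_j/(t_j+t_l)$ and an unpaired argument contributes $D_j$. Near $z_m$ and $0$, $D_j$ is of order $\mu^2$ and proportional to $f_{1m}$ and $f_0$ at leading order. Elsewhere $D_j=\mu b^\dagger+O(1)$.

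A pairing that involves a root near $z_m$ or $0$ is $O(\mu^2)$, whereas the two factors it replaces are at least of order $\mu^3$. Any other pairing is $O(1)$ against $\mu^2$, unless its denominator is small. Only two kinds of pairings therefore survive.
\begin{itemize}
\item The two members of a pair give, in total, $\mu^2[b^{\dagger2}+\Phi(x_j)]=\mu^2\varphi(x_j)$.
\item A root $1+u/\mu^2$ can be paired with one of the $k$ arguments $-1$, which gives $\mu^2[\varphi(1)-b^{\dagger2}]/u$.
\end{itemize}
In the normalized limit of $\psi$, the component with fewest photons arises when all $n_+$ roots are paired. It is a nonzero multiple of
\begin{equation}
(b^\dagger)^{k+n_--n_+}\,\varphi(1)^{n_+}\prod_{j=1}^J\varphi(x_j)\;f_0^{n_0}\prod_mf_{1m}^{n_m}|0\rangle.\label{lim}
\end{equation}

For fixed $n_m$, the levels $1$ and $3$ of the $m$-th copy form a spin $\ell_m/2$ with $I_m^-=K_{31m}$. After rescaling each $I_m^-$ by a nonzero constant, $\varphi(x_j)$ is proportional to $\sum_mI_m^-/(Z_j-Z_m^0)$.

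The sector with $M$ excitations is the direct sum of blocks labelled by the photon number $\nu$ and by $n_0,n_m$. Each block is a space $W_{J'}$.
\begin{itemize}
\item For $\nu\ge k$ take $n_-=\nu-k$, $n_+=0$ and $J=J'$. The vectors (\ref{lim}) are a basis of the block.
\item For $\nu<k$ take $n_+=k-\nu$, $n_-=0$ and $J=J'-n_+$. Then $2J=\ell-n_+$ and $J'=\ell-J$. By SU(2) theory $\varphi(1)^{n_+}$ maps $W_J$ bijectively onto $W_{\ell-J}$, so (\ref{lim}) is again a basis of the block.
\end{itemize}
The limit vectors are triangular in $\nu$, and hence form a basis of the sector. The same is true of the Bethe vectors on an open set of parameters. Since the existence of such a basis is a constructible condition on $(\mu,z_1,\dots,z_L)$, we conclude:

\emph{For symmetric irreps, $s\le1/2$ and every $M$, the vectors (\ref{psi}) attached to the solutions of (\ref{BE}) contain an eigenbasis of the sector, for all $(\mu,z_1,\dots,z_L)$ outside an algebraic hypersurface.}

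Every SU(3) irrep occurs in a product of fundamental ones. A fundamental copy with $z_m=0$ is a spin one coupled like $S$, and any spin occurs in a product of these with at most one spin $1/2$. Every Hamiltonian (\ref{H}) is thus, up to a constant, a restriction of a limit of the models just treated. By continuity, all its eigenvalues are limits of energies (\ref{energy}) of those models.

\section{Physical models}

\subsection{Cascade atoms at resonance}

For $\delta=0$, a single species in (\ref{H}) has completely arbitrary couplings. For a symmetric irrep its classical limit is the system of two triads sharing two waves. Section three shows that the quantum model is integrable for every irrep, and that it stays so for any mixture of species with equal sums of squared couplings.

The nonzero energies are obtained by sending one argument to infinity as $\varepsilon/\mu$ while $\mu\to0$. In terms of the other $M-1$ arguments,
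\[
\frac\varepsilon\mu\,\psi\ \to\ (\varepsilon b^\dagger+F)\,\psi(t_1,\dots,t_{M-1})-b^{\dagger2}\sum_j\psi(\dots,\widehat{t_j},\dots).
\]
In (\ref{off}) the eigenvalue of $H'$ tends to $\varepsilon$. The $n-1$ remaining free roots must satisfy (\ref{BE}) with $\delta=0$, the same $k$ and $\lambda$, and the infinite root omitted. For the infinite root, $c(t,t')\simeq-(1+3t')/t$, and the condition $\beta=0$ gives
\begin{equation}
E^2=g^2\left[\sum_a(1+z_a)\Lambda_a+2k-\sum_{j=1}^{n-1}(1+3t_j)\right].\label{res}
\end{equation}

For two different atoms and $M=2$, the Bethe equation is $(1+t)^2=(1+z_1)(1+z_2)$. Hence $E^2=g^2[4+z_1+z_2\pm3\sqrt{(1+z_1)(1+z_2)}]$. These are indeed the eigenvalues of $H^2$ on the two states with one photon.

\subsection{The two-mode Tavis--Cummings model with unequal couplings}

Consider $\Omega$ identical atoms, in the irrep $(\Omega,0)$, with
\begin{equation}
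H_{\rm TC}=\sum_{i=2,3}\left[\omega_i\,d_i^\dagger d_i+\epsilon_iK_{ii}+g_i(d_i^\dagger K_{1i}+d_iK_{i1})\right],\label{TC2}
\end{equation}
where $d_2,d_3$ are the field modes. The case $g_2=g_3$ is the model solved in \cite{LE}. We solve instead
\[
g_2=2g_3,\qquad\epsilon_2-\omega_2=2(\epsilon_3-\omega_3)\equiv2\delta.
\]

Write $K_{\alpha\beta}=c_\alpha^\dagger c_\beta$ with three bosons. The numbers $N_i=d_i^\dagger d_i+c_i^\dagger c_i$ are conserved, and $c_i^\dagger d_i$ is the raising operator of a spin $N_i/2$. Identify $b$ with $c_1$. Then $H_{\rm TC}-\omega_2N_2-\omega_3N_3$ is, up to the vacuum energy, the Hamiltonian (\ref{H}) with
\[
g=\sqrt2\,g_3,\qquad s=N_3/2,\qquad M=\Omega,
\]
and one copy $(N_2,0)$ at $z_1=1$, whose third level decouples.

The operators (\ref{gen}) are continuous at $z_1=1$, so (\ref{comm}) and (\ref{off}) remain valid there. With $N=N_2+N_3/2$ and $k,n,\lambda$ as before, the energies are
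\[
E=\omega_2N_2+\omega_3N_3+\delta\sum_{j=1}^n(1+t_j),
\]
where
\begin{equation}
\fl\frac{N_2+k}{t_j-1}+\frac{N_3}{2t_j}+\frac\lambda{t_j+1}-\sum_{l\ne j}\left(\frac2{t_j-t_l}-\frac1{t_j+t_l}\right)=\frac{\delta^2}{2g_3^2}.\label{BE21}
\end{equation}
For $\delta=0$ one uses (\ref{res}). The classical limit of that case is the five-wave system of \cite{MCL,Ver}, whose special ratio now has an algebraic explanation: its two triads sit at the distinguished points $t=1$ and $t=0$ of the twisted algebra. The same equations describe two groups of two-level atoms in one mode, with couplings and detunings in the ratio $2:1$.

\section{Conclusions}

We have shown that a uniform dipole coupling is not necessary for the exact solution of three-level Tavis--Cummings models. The twisted Gaudin algebra yields a family with an independent coupling ratio for every species, a full set of quadratic and cubic integrals, and a Bethe ansatz with one kind of root. It also solves the two-mode Hamiltonian of \cite{LE} in a case which the untwisted RG construction does not cover.

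Completeness has been proved for symmetric irreps, $s\le1/2$ and generic parameters. For other irreps and for special parameters, including those of section four, we have proved only that every eigenvalue is a limit of Bethe energies. We have not computed the eigenvalues of $T_2$ and $T_3$ beyond those of $H$, and we do not claim that (\ref{H}) exhausts the integrable single-mode models. These questions, together with the norms of the vectors (\ref{psi}), are natural next steps.

\end{document}
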